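# A short proof of the threshold theorem for one-dimensional stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiuf and Xu showed that three parameters govern explosion, recurrence, extinction and convergence to (quasi-)stationarity for stochastic mass-action networks with a one-dimensional stoichiometric subspace. We give a short, self-contained proof of their theorem, including all critical cases. It consists of one Taylor expansion, Dynkin's formula for finite chains, the divergence of the harmonic series, and one coupling.

## 1. The theorem

Consider finitely many reactions $y_r\to y_r'$, with $y_r\ne y_r'$ in $\mathbb N_0^d$. In state $z\in\mathbb N_0^d$, reaction $r$ adds $y_r'-y_r$ to the state at rate
$$\kappa_r\prod_{i=1}^d z_i(z_i-1)\cdots(z_i-y_{r,i}+1),\qquad \kappa_r>0 .$$
If the chain explodes, it is sent to a cemetery state at the explosion time $\zeta$. Hypotheses (H2)–(H5) of Wiuf and Xu [WX] amount to the following.

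**(H)** There is $\omega\in\mathbb Z^d$, with all coordinates positive, such that $y_r'-y_r=k_r\omega$ for every $r$. The integers $k_r$ have greatest common divisor $1$ and take both signs.

**Parameters.** Fix a compatibility class $\mathsf L_c=(c+\mathbb R\omega)\cap\mathbb N_0^d$, where $c\in\mathbb N_0^d$. Label its states by their first coordinate $x$, and write $X_t$ for the chain in this coordinate. Reaction $r$ changes $x$ by $j_r=k_r\omega_1$. Its rate $\lambda_r(x)$ is a polynomial of degree $\|y_r\|_1$ with positive leading coefficient. With $R=\max_r\|y_r\|_1$, write
$$\sum_r j_r\lambda_r(x)=\alpha x^R+\gamma x^{R-1}+O(x^{R-2}),\qquad \frac12\sum_r j_r^2\lambda_r(x)=vx^R+O(x^{R-1}). \tag{1}$$
Then $v>0$. The numbers $R$, $\alpha$ and $\beta=\gamma-v$ are the parameters of [WX].

A reaction with $k_r<0$ has $y_r\ge\omega$, so $R\ge d\ge1$. If $R=1$, then $d=1$, and $\gamma$ is the drift at $0$, where no downward jump is possible. Thus
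$$R=1\ \Longrightarrow\ \gamma\ge0. \tag{2}$$

We merge the critical and noncritical cases by setting
$$(\sigma,\rho,\theta)=\begin{cases}(\alpha,\ R-1,\ 0)&\text{if }\alpha\ne0,\\ (\beta,\ R-2,\ v)&\text{if }\alpha=0.\end{cases}$$
Exactly one of five regimes occurs.

| Regime | In terms of $\sigma,\rho$ | In terms of $\alpha,\beta,R$ |
|---|---|---|
| I | $\sigma>0,\ \rho\ge1$ | $\alpha>0,\ R>1$; or $\alpha=0,\ \beta>0,\ R>2$ |
| II | $\sigma>0,\ \rho\le0$ | $\alpha>0,\ R=1$; or $\alpha=0,\ \beta>0,\ R\le2$ |
| III | $\sigma\le0,\ \rho=-1$; or $\sigma=\rho=0$ | $\alpha=0,\ \beta\le0,\ R=1$; or $\alpha=\beta=0,\ R=2$ |
| IV | $\sigma<0,\ \rho=0$ | $\alpha<0,\ R=1$; or $\alpha=0,\ \beta<0,\ R=2$ |
| V | $\sigma\le0,\ \rho\ge1$ | $\alpha<0,\ R>1$; or $\alpha=0,\ \beta\le0,\ R>2$ |

**Classes.** The set $\mathsf L_c$ is a finite union of invariant *rays* $(z+\mathbb Z\omega)\cap\mathbb N_0^d$. By Lemma 1 below, each ray contains exactly one communicating class $C$ with more than one state. In [WX] it is called a positive irreducible component if it is closed, and a quasi-irreducible component if it is open.

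The *extinction time* $T$ is the time of the first jump out of $C$, with $T=\infty$ if there is no such jump. A *quasi-stationary distribution* (QSD) is a probability $\nu$ on $C$ such that
$$\mathbb P_\nu(X_t=y\mid T>t)=\nu(y)\qquad(y\in C,\ t\ge0).$$
For closed $C$ this is a stationary distribution. We write $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$. The letters $B,\varepsilon$ denote positive constants that do not depend on time or on the initial condition.

**Theorem.** *Assume (H), and start the chain at any $x\in C$.*

**(a)** *The chain explodes with positive probability if and only if regime I holds.*

**(b)** *A closed $C$ is transient in regimes I and II, null recurrent in III, and positive recurrent in IV and V. In the last two regimes, its stationary distribution $\nu$ satisfies*
$$\|\mathbb P_x(X_t\in\cdot)-\nu\|\le B(1+x)e^{-\varepsilon t}.$$

**(c)** *For open $C$, extinction is almost sure if and only if III, IV or V holds. There is no QSD in regimes I, II and III.*

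**(d)** *In regime V, whether $C$ is open or closed, there is a unique QSD $\nu$. For every initial law $\mu$ on $C$,*
$$\|\mathbb P_\mu(X_t\in\cdot\mid T>t)-\nu\|\le Be^{-\varepsilon t}.$$

This contains all of the main theorem of [WX], their Theorem 4.4. Part (a) is their (i), part (b) gives (ii-a)–(ii-d), and parts (c) and (d) give (iii-a) and (iii-b). Their separate theorem on tails of distributions is not considered here.

## 2. Previous work and what is new

Wiuf and Xu deduce their theorem from the classification of chains with polynomial rates by Xu, Hansen and Wiuf [XHW]. This is the simplest complete proof I know of. It constructs Lyapunov functions for the various properties and inserts them into general criteria, including those of Meyn–Tweedie, Menshikov–Petritis [MP] and Champagnat–Villemonais. For null recurrence it also needs the estimates of Aspandiiarov and Iasnogorodski [AI] on invariant measures.

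A later extension to more general rates [G] again uses Lyapunov criteria and tail estimates for invariant measures. Positive recurrence of weakly reversible networks has recently been proved in every dimension [PDZL], but that result does not give the thresholds.

The new contribution is a proof that invokes none of these results. There are three simplifications.

1. **One expansion covers every regime.** All drift estimates come from formula (3). On the boundary $\alpha=\beta=0$, it suffices to add a multiple of $x^{-1/2}$ to $\log x$.
2. **A harmonic series replaces the estimates on invariant measures.** In regime III, truncating a test function shows that the chain spends mean time at least of order $1/m$ near level $m$. This gives null recurrence and the absence of QSDs together.
3. **One coupling proves both convergence statements**, stationary and quasi-stationary. It also gives positive recurrence.

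The convergence statements include the case $\alpha=0,\ \beta<0$, with $R\ge2$ in (b) and $R>2$ in (d). The corresponding statements in [WX, Theorem 4.4] omit this case, although for $R>2$ it is in [XHW].

Several ideas are borrowed. Power and logarithmic test functions go back to Lamperti [L], and bounded test functions are used for explosion in [MP]. The truncation is a discrete analogue of Tanaka's formula. The conditioned kernels and the comparison of survival probabilities in Section 6 follow Martínez, San Martín and Villemonais [MSV]. The weighted distance there is that of Hairer and Mattingly [HM]. Everything we need is proved below, apart from textbook facts about Markov chains [N].

## 3. Preliminaries

Fix a ray. Let $x_+$ be its lowest state from which an upward jump is possible, and $x_-$ its lowest state that can be entered by a downward jump. Put $o=\max(x_+,x_-)$.

**Lemma 1.** *The states $x\ge o$ of the ray form a communicating class $C$. Each of the finitely many other states is a singleton class.*

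*Proof.* The lowest state of a cycle is left by an upward jump and entered by a downward jump. Hence no cycle contains a state below $o$.

A reaction that is possible at one state is possible at all higher states. So, given $x,y\ge o$, repeating one upward reaction leads from $x$ to arbitrarily high states, and repeating one downward reaction leads to $y$ from arbitrarily high states.

By (H), both $1$ and $-1$ are sums of the $k_r$, with repetitions allowed. The two corresponding sequences of reactions are possible from every sufficiently high state. Thus all sufficiently high states communicate, and $x$ leads to $y$. ∎

A chain that leaves $C$ therefore stays forever in a finite set of singleton classes. This is extinction in the sense of [WX].

### The expansion

The generator is $Lf(x)=\sum_r\lambda_r(x)\,[f(x+j_r)-f(x)]$. For real $p$, put
$$\varphi_p(x)=\int_1^{\max(x,1)}s^{p-1}\,ds .$$
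This function is nonnegative, strictly increasing on $[1,\infty)$, and bounded exactly when $p<0$. Taylor's formula and (1) give
$$L\varphi_p(x)=(\alpha x^R+\gamma x^{R-1})x^{p-1}+vx^R(p-1)x^{p-2}+O(x^{R+p-3}).$$
Consequently
$$\boxed{L\varphi_p(x)=x^{\rho+p}\bigl(\sigma+p\theta+O(1/x)\bigr).} \tag{3}$$
If $\sigma=0$, then $\theta>0$. Hence $\sigma-\theta/2<0$ whenever $\sigma\le0$.

### Dynkin's formula

Let $J=\max_r|j_r|$. In each argument we take $N>o+J$ so large that the stated drift inequality holds above $N$. Put
$$F=C\cap[0,N],\qquad \tau=\inf\{t:X_t\le N\},\qquad S_n=\inf\{t:X_t\ge n\}.$$
Starting in $C$, we have $\tau\le T$, and $X_\tau\in F$ when $\tau<\infty$. Since jumps are bounded and finite chains do not explode, $S_n\uparrow\zeta$.

The chain stopped at $S_n$ has finitely many states. So, for every function $f$, real $\eta$ and bounded stopping time $U\le S_n$,
$$\mathbb E_x\bigl[e^{\eta U}f(X_U)\bigr]=f(x)+\mathbb E_x\int_0^Ue^{\eta s}(Lf+\eta f)(X_s)\,ds. \tag{4}$$
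We take $\eta=0$ unless stated otherwise. In that case (4) also holds for $U=\tau\wedge S_n$, which has finite mean because it is the exit time from a finite subset of the infinite class $C$. Finiteness of this time also gives
$$\mathbb P_x(S_n<\tau)\downarrow\mathbb P_x(\tau=\infty)\qquad(n\to\infty).$$

## 4. Recurrence, extinction and explosion

**Suppose $\sigma>0$.** Choose $p\in(-1,0)$ with $\sigma+p\theta>0$. The function $f=\varphi_p$ is bounded, and (3) gives $Lf(x)\ge\varepsilon x^{\rho+p}$ above $N$. For $N<x<n$, formula (4) yields
$$f(x)+\varepsilon\,\mathbb E_x\int_0^{\tau\wedge S_n}X_s^{\rho+p}\,ds\ \le\ f(N)+(\sup f)\,\mathbb P_x(S_n<\tau).$$
Since $f(x)>f(N)$, we get $\mathbb P_x(\tau=\infty)>0$. Thus a closed $C$ is transient, and for open $C$ we have $\mathbb P_x(T=\infty)>0$.

If also $\rho\ge1$, the integrand is at least $1$, so the same inequality gives $\mathbb E_x(\tau\wedge\zeta)<\infty$. The chain then explodes almost surely on $\{\tau=\infty\}$. By irreducibility, these conclusions about survival and explosion hold from every state of $C$.

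**Suppose $\sigma\le0$.** The function $f=\varphi_0+\varphi_{-1/2}$ increases to infinity. By (3), above $N$,
$$Lf(x)=x^\rho\bigl(\sigma+(\sigma-\theta/2)x^{-1/2}+O(1/x)\bigr)\le0 .$$
Hence $f(n)\,\mathbb P_x(S_n<\tau)\le f(x)$, and $\tau<\infty$ almost surely.

By the strong Markov property, the chain either leaves $C$ or visits some state of $F$ infinitely often. In neither case does it explode. If $C$ is closed, the second alternative holds, so $C$ is recurrent. If $C$ is open, its states are transient, so $T<\infty$ almost surely.

**Suppose $\rho\le0$.** By (3), $L\varphi_0\le B$ on the whole ray. Taking $U=t\wedge S_n$ gives
$$\varphi_0(n)\,\mathbb P_x(S_n\le t)\le\varphi_0(x)+Bt .$$
Letting $n\to\infty$ shows that the chain does not explode.

This proves (a), the recurrence criterion in (b), and the extinction criterion in (c).

## 5. Null recurrence and absence of QSDs

**Lemma 2.** *In regime III, $\mathbb E_x\tau=\infty$ for every $x>N$.*

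*Proof.* If $R=1$, take $f=\varphi_1$. Then $Lf=\gamma\ge0$ above $N$, by (2). If $R=2$, take $f=\varphi_0-\varphi_{-1/2}$. Then (3) gives $Lf(y)=\frac\theta2y^{-1/2}+O(1/y)\ge0$ above $N$. In both cases
$$0<f'(y)\le y^{1-R}\qquad(y>1).$$

For an integer $m\ge x$, let $f_m(y)=f(y\wedge m)$. We have $Lf_m(y)=Lf(y)$ for $y\le m-J$, and $Lf_m(y)=0$ for $y\ge m+J$. In between, the rates are $O(m^R)$ and the increments of $f_m$ are $O(m^{1-R})$. So, with $B$ independent of $m$,
$$Lf_m(y)\ge-Bm\,\mathbf 1_{\{|y-m|<J\}}\qquad(y>N).$$

Apply (4) at $\tau\wedge S_n$ and let $n\to\infty$. Since $f_m$ is bounded, $\tau<\infty$ by Section 4, and $f_m(X_\tau)\le f(N)$, we obtain
$$\mathbb E_x\int_0^\tau\mathbf 1_{\{|X_s-m|<J\}}\,ds\ \ge\ \frac{f(x)-f(N)}{Bm}.$$
Each state lies in fewer than $2J$ of these windows. Summing over $m$ gives
$$2J\,\mathbb E_x\tau\ \ge\ \frac{f(x)-f(N)}{B}\sum_{m\ge x}\frac1m=\infty.\qquad∎$$

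In a positive recurrent class all mean hitting times are finite. So in regime III a closed $C$, already known to be recurrent, is null recurrent.

Now let $C$ be open. In regimes I–III we have $\mathbb E_xT=\infty$ for every $x\in C$, by Section 4, Lemma 2 and irreducibility. If $\nu$ were a QSD, the Markov property would give $\mathbb P_\nu(T>n)=\mathbb P_\nu(T>1)^n$. Since $C$ is open, $\mathbb P_\nu(T>1)<1$, and so $\mathbb E_\nu T<\infty$. This contradiction completes (c).

## 6. Convergence

Assume either regime V, or regime IV with $C$ closed. There is no explosion, by Section 4. For $x,y\in C$ write
$$P_t(x,y)=\mathbb P_x(X_t=y),\qquad u_t(x)=\mathbb P_x(T>t),\qquad \mu_t^x(y)=\frac{P_t(x,y)}{u_t(x)},$$
with $u_t=1$ for $t\le0$. Define stochastic matrices on $C$ by
$$K_{s,t}(x,y)=\mathbb P_x(X_s=y\mid T>s+t)=\frac{P_s(x,y)\,u_t(y)}{u_{s+t}(x)}.$$
The Markov property gives
$$\mu_{s+t}^x=\sum_yK_{s,t}(x,y)\,\mu_t^y. \tag{5}$$

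**Lemma 3.** *There are constants $a\in(0,1)$, $b>0$ and a function $W$ with $1\le W(x)\le1+x$, bounded in regime V, such that:*

- **(A)** $K_{s,t}W\le a^sW+b$ *for all $s,t\ge0$.*
- **(B)** *For each $M$ there is $\delta>0$ such that $K_{1,t}(x,o)\ge\delta$ whenever $t\ge0$ and $W(x)\le M$.*

*Proof in regime IV, with $C$ closed.* Here $K_{s,t}=P_s$. Choose $p\in(0,1)$ with $\sigma+p\theta<0$, and let $W=1+\varphi_p$. By (3), $LW/W\to p(\sigma+p\theta)<0$. Hence $LW+\eta W\le\eta b$ on $C$ for some $\eta,b>0$.

Formula (4) at $s\wedge S_n$ and Fatou's lemma give $P_sW\le e^{-\eta s}W+b$, which is (A). Property (B) holds because $\{W\le M\}$ is finite and $P_1(x,o)>0$.

*Proof in regime V.* Let $W=1+\varphi_{-1/2}$. Then $1\le W\le3$, so (A) holds with $a=1/2$ and $b=3$.

Let $q$ be the total jump rate at $o$. By (3), $LW\to-\infty$, so $LW\le-(q+4)W$ above $N$. Apply (4) with $\eta=q+4$ at $t\wedge\tau\wedge S_n$. Fatou's lemma gives
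$$\mathbb E_xe^{(q+4)\tau}\le3\qquad(x\in C). \tag{6}$$
Let $h>0$ be the smallest of the numbers $P_{1/2}(y,o)$ and $P_{1/2}(o,y)$, for $y\in F$.

By (6), $\mathbb P_x(\tau>1/2)\le3e^{-2}<1/2$. The chain can reach $F$ by time $1/2$, be at $o$ half a time unit after reaching $F$, and then wait there. Therefore
$$P_1(x,o)\ge\tfrac12he^{-q}.$$

Starting from $o$, the chain can wait for a time $s$, be at a given $y\in F$ half a time unit later, and then survive for a further time $\max(t-s,0)$. Hence $u_t(o)\ge e^{-qs}h\,u_{t-s}(y)$ for all $s,t\ge0$. The strong Markov property and (6) now give
$$u_{t+1}(x)\le u_t(x)=\mathbb E_x\,u_{t-\tau}(X_\tau)\le\frac{u_t(o)}h\,\mathbb E_xe^{q\tau}\le\frac3h\,u_t(o).$$
The last two displays show that $K_{1,t}(x,o)\ge h^2e^{-q}/6$ for all $x$ and $t$. ∎

**The coupling.** Take $M=4b/(1-a)$, the corresponding $\delta$ from (B), and $A=2b/\delta^2$. Put
$$D(x,y)=\mathbf 1_{\{x\ne y\}}\bigl(A+W(x)+W(y)\bigr).$$
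Given $x\ne y$, let $w=W(x)+W(y)\ge2$. Draw $x'$ and $y'$ independently from $K_{1,t}(x,\cdot)$ and $K_{1,t}(y,\cdot)$. By (A),
$$\mathbb E D(x',y')\le A-A\,\mathbb P(x'=y')+aw+2b.$$
If $w\le M$, then $A\,\mathbb P(x'=y')\ge A\delta^2=2b$, by (B). If $w>M$, then $2b\le(1-a)w/2$. In either case,
$$\mathbb E D(x',y')\le A+\frac{1+a}2\,w\le\chi D(x,y),\qquad\text{where }\chi=\frac{A+1+a}{A+2}<1 .$$

By (5), $\|\mu_{t+1}^x-\mu_{t+1}^y\|\le\mathbb E\|\mu_t^{x'}-\mu_t^{y'}\|$. Induction on $\lfloor t\rfloor$, starting from the trivial case $t<1$, gives
$$\|\mu_t^x-\mu_t^y\|\le\chi^{\lfloor t\rfloor}D(x,y).$$
Average over $y$ with weights $K_{s,t}(o,y)$. By (5) and (A),
$$\|\mu_t^x-\mu_{s+t}^o\|\le\chi^{\lfloor t\rfloor}\bigl(A+W(x)+W(o)+b\bigr).$$
Taking $x=o$ shows that $\mu_t^o$ is Cauchy in total variation, so it converges to a probability $\nu$. Letting $s\to\infty$ then gives
$$\|\mu_t^x-\nu\|\le B\,W(x)e^{-\varepsilon t}. \tag{7}$$

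**The limit.** Let $t\to\infty$ in the identity
$$\sum_x\mu_t^o(x)P_s(x,y)=\mu_{t+s}^o(y)\sum_x\mu_t^o(x)u_s(x).$$
We obtain $\mathbb P_\nu(X_s=y)=\nu(y)\,\mathbb P_\nu(T>s)$, so $\nu$ is a QSD.

If $C$ is closed, $\nu$ is stationary. Hence $C$ is positive recurrent, and (7) completes (b).

In regime V, $W\le3$. For any initial law $\mu$, the law $\mathbb P_\mu(X_t\in\cdot\mid T>t)$ is a mixture of the $\mu_t^x$, so (7) gives the bound in (d). Taking $\mu$ to be any QSD shows that $\mu=\nu$. This completes the proof of the theorem. ∎

## 7. Weakly reversible and endotactic networks

The principal application in [WX] follows at once. Under (H), every reaction changes the total number of molecules. For an endotactic network, the definition applied to the direction $(1,\dots,1)$ says that every reaction of maximal order $R$ lowers this number. For a weakly reversible network the same holds directly: every product is also a reactant, and so has at most $R$ molecules.

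In both cases $\alpha<0$. The chain is therefore non-explosive, and it is exponentially ergodic on every closed class $C$. If $R>1$, it is uniformly exponentially quasi-ergodic on every open class $C$.
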